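# A uniform Kazhdan–Yom Din formula and its range beyond the tempered spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Gourevitch, Kazhdan and Sayag express the character of a tempered representation $\pi$ of a reductive $p$-adic group as a finite combination of truncated conjugation averages of a matrix coefficient. At level $n$ their formula holds beyond radius $c(\pi)n$. We show that, up to the scale of the balls, $c$ can be taken to depend only on the rank, in every characteristic. We extend the formula to a Zariski-open dense subset of every complexified tempered series, and show that it does not extend to all irreducible representations. The main tool is a uniform linear bound for the support of cuspidal matrix coefficients, proved using the Bernstein center.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\varpi$. Let $G$ be the group of $F$-points of a connected reductive group of semisimple $F$-rank $\ell$, and let $G^{ad}$ be $G$ modulo its center.

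We use the data of [AGKS1]. Fix a maximal split torus $A$, its centralizer $T$, and a minimal parabolic $B=TN$. Let $\Sigma$ be the relative root system, $\Phi$ its non-divisible roots, $\Delta$ the simple roots, and $W$ the Weyl group. Let $K_0$ be the stabilizer of a special vertex in the extended apartment of $A$. Let $K_n$, $n\ge1$, be the Moy–Prasad groups at that vertex.

Let $\lambda:G\to\mathfrak a=X_*(A)\otimes\mathbb R$ be the Cartan projection, so that $\lambda(\varpi^\mu)=\mu$ for dominant $\mu$. Fix an integer $\mathfrak N\ge 1$ such that all $\mathfrak N\beta(\lambda(g))$, $\beta\in\Phi$, are integers. Put
$$\Theta=\mathfrak N\sum_{\beta\in\Phi^+}\beta,\qquad G^{ad}_k=\{g:\Theta(\lambda(g))\le k\},\qquad \mathcal A_k(m)(x)=\int_{G^{ad}_k}m(gxg^{-1})\,dg .$$

For a smooth representation $\pi$, write $m_{v,w}(g)=\langle\pi(g)v,w\rangle$. A triple $(v,w,f)$ has *level $n$* if $v\in\pi^{K_n}$, $w\in\tilde\pi^{K_n}$, and $f$ is a compactly supported $K_n$-bi-invariant measure. We study the formula
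$$\sum_{i=1}^r\alpha_i\langle\mathcal A_{k+i}(m_{v,w}),f\rangle=\langle v,w\rangle\operatorname{tr}\pi(f).\tag{1}$$

### Previous results

For irreducible tempered $\pi$, Kazhdan and Yom Din proved that there are $d\in\mathbb Z_{\ge0}$ and $\kappa>0$ such that, for all $v,w,f$,
$$\lim_{k\to\infty}k^{-d}\langle\mathcal A_k(m_{v,w}),f\rangle=\kappa\,\langle v,w\rangle\operatorname{tr}\pi(f).\tag{2}$$
See [KY, Proposition 1.10], and [AGKS1, Appendix A] for the present balls.

The main theorem of [AGKS1] has two parts. For irreducible $\pi$, some nontrivial combination as on the left of (1) is constant for $k>c(\pi)n$ at level $n$. For tempered $\pi$, one can arrange (1) in this range. The constant $c(\pi)$ comes from [AGKS2], where its dependence on $\pi$ is not controlled.

The obstacle to uniformity is the support of $K_n$-bi-invariant cuspidal matrix coefficients. A bound linear in $n$ and uniform in the representation is property (PSC) of Finis–Lapid–Müller. It holds for compactly induced cuspidal representations [FLM], and has a direct proof for general linear groups [La].

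Glazer, Lapid, Mao and Shusterman [GLMS] recently proved (PSC) for all groups in characteristic zero, using Howe finiteness and motivic integration. They deduced a linear form of Bernstein's stabilization theorem. Their constants depend on $F$ and $G$, or on an algebraic family together with a ramification term. For general groups in positive characteristic, the known uniform bound is Bernstein's, which is exponential in $n$ (see the introduction of [AGKS2]).

### New results

For a standard parabolic $P=MU$, let $\mu_P$ be the sum of the coroots $\beta^\vee$ over the $\beta\in\Phi$ occurring in $U$. Put $a_P=\varpi^{\mu_P}$, a central element of $M$. For $\alpha\in\Delta$, let $P_\alpha$ be the maximal standard parabolic whose unipotent radical contains the root $\alpha$. Put $\mu_\alpha=\mu_{P_\alpha}$ and $\theta_\alpha=\Theta(\mu_\alpha)$.

Suppose $\pi$ is a subquotient of the normalized induction of an irreducible cuspidal representation $\sigma$ of a standard Levi $L$. Let $A_L$ be the split center of $L$ and $\omega_\sigma$ the central character of $\sigma$. Put
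$$\Omega_\alpha=W\mu_\alpha\cap X_*(A_L),\qquad D_\pi(u)=\prod_{\alpha\in\Delta}\ \prod_{\mu,\mu'\in\Omega_\alpha}\bigl(1-\omega_\sigma(\varpi^{\mu-\mu'})u^{\theta_\alpha}\bigr).$$

**Theorem 1 (uniformity).** There is an integer $C(\ell)$, depending only on $\ell$, such that $c=\mathfrak N\,C(\ell)$ has the following properties for every $F$, $G$ and irreducible $\pi$.

1. Put $r=\deg D_\pi+2$ and define $\alpha_i$ by $\sum_{i=1}^r\alpha_iu^{r-i}=(1-u)D_\pi(u)$. Then $r\le c$, and the left side of (1) vanishes for all $n\geq1$, all triples of level $n$, and all $k\ge cn$.
2. If $\pi$ is tempered, there are $\alpha_1,\dots,\alpha_r$, with $r\le c$, such that (1) holds for all $n\geq1$, all triples of level $n$, and all $k>cn$.

The factor $\mathfrak N$ only reflects the scale on which the balls are indexed.

**Theorem 2 (non-tempered representations).** Let $Q$ be a standard parabolic with Levi $L$, and let $\tau$ be an irreducible tempered representation of $L$. Let $\mathcal X$ be the complex torus of all unramified characters of $L$, and let $\pi_\chi=i_Q^G(\tau\otimes\chi)$ be the normalized induction.

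There are regular functions $\alpha_1,\dots,\alpha_r,\gamma$ on $\mathcal X$, with $r\le c$ and $\gamma\not\equiv0$, such that
$$\sum_{i=1}^r\alpha_i(\chi)\langle\mathcal A_{k+i}(m_{v,w}),f\rangle=\gamma(\chi)\,\langle v,w\rangle\operatorname{tr}\pi_\chi(f)$$
for every $\chi\in\mathcal X$, every triple of level $n$ for $\pi_\chi$, and every $k>cn$.

Taking $\tau$ cuspidal shows that, in every Bernstein component, (1) holds for all irreducible representations whose cuspidal support avoids a proper closed subvariety. Some exceptional set is necessary.

**Theorem 3 (a counterexample).** There is an irreducible representation of $\mathrm{GL}_4(F)$ for which no $\alpha_1,\dots,\alpha_r$ satisfy (1), even if the threshold for $k$ may depend arbitrarily on $(v,w,f)$.

Theorems 1 and 2 rest on the next result. Put $\|x\|=\max_{\beta\in\Sigma}|\beta(x)|$ for $x\in\mathfrak a$, and $|g|=\|\lambda(g)\|$. Write $e_H$ for the Haar probability measure of a compact group $H$.

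**Theorem 4 (support and stabilization).** There is $C$, depending only on $\ell$, such that the following hold for every $n\ge1$ and every smooth representation $(\pi,V)$ of $G$.

* **(a)** If $V$ is cuspidal and $|g|>Cn$, then $e_{K_n}\pi(g)e_{K_n}=0$.
* **(b)** If $P=MU$ is standard and $v\in V^{K_n}$ has zero image in the Jacquet module $V_U$, then $e_{K_n}\pi(a_P^j)v=0$ for $j\ge Cn$.

This extends the support bound of [GLMS] to positive characteristic, and removes its dependence on $F$ and $G$ apart from the rank. We do not optimize $C$ or determine the zero set of $\gamma$.

## 2. Preliminaries

From now on $C$ denotes a positive integer that depends only on $\ell$ and may change from one occurrence to the next. There are finitely many root systems of rank at most $\ell$, so any quantity determined by $\Sigma$ is bounded by $C$.

### Structure theory

We choose representatives $\dot w\in K_0$ for $W$. For $t\in T$, we write $\beta(t)$ for the value of $\beta$ on the image of $t$ in $\mathfrak a$. We write $T^+$ for the set of dominant elements of $T$. We use the following facts from [BT, §§4.4, 6.2, 6.4] and [KP, §13.2]; see also [AGKS1, §2].

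**(B1)** The root groups have decreasing filtrations satisfying $tU_{\beta,r}t^{-1}=U_{\beta,r+\beta(t)}$ and $\dot wU_{\beta,r}\dot w^{-1}=U_{w\beta,r}$. Multiplication $\prod_{\beta\in\Phi^+}U_\beta\to N$ is bijective in any order. For $n\ge0$ it identifies $\prod U_{\beta,n}U_{2\beta,n}$ with $N\cap K_n$. The same holds for $\bar N$.

For $n\ge1$, the group $K=K_n$ is normal in $K_0$, and $K\cap T$ is normal in $T$. For standard $P=MU$ we have $K=U_KK_M\bar U_K$, where $U_K=U\cap K$, $K_M=M\cap K$ and $\bar U_K=\bar U\cap K$.

**(B2)** If $\alpha\in\Delta$ and $u\in U_\alpha\smallsetminus U_{\alpha,-n}$, then $\dot s_\alpha u\in B\,U_{-\alpha,n}$.

**(B3)** The vector $\lambda(gg')$ lies in the convex hull of $W(\lambda(g)+\lambda(g'))$. In particular $|gg'|\le|g|+|g'|$. Also $|g^{-1}|=|g|$.

These facts hold for each standard Levi $M$ with the groups $K_n\cap M$. We write $\lambda_M$ and $\|\cdot\|_M$ for its Cartan projection and seminorm.

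By (B1) and the Cartan decomposition,
$$gK_{n'}g^{-1}\subset K_n\qquad\text{if } n'\ge n+|g|.\tag{3}$$

For an integer $r\ge0$, define the compact group
$$N(r)=a_B^{-r}(N\cap K_0)a_B^{r}=\prod_{\beta\in\Phi^+}U_{\beta,-2r\operatorname{ht}\beta}.$$
For a subgroup $H\subset N$ that is a product of root groups, put $H(r)=H\cap N(r)$. It is the product of the corresponding factors. From (B1) and (B3),
$$|u|\le Cr\quad(u\in N(r)),\qquad N\cap\dot wN(r)\dot w^{-1}\subset N(Cr).\tag{4}$$

Every root of $U$ is at least $2$ on $\mu_P$. Hence $U(r)\subset a_P^{-Cr}U_Ka_P^{Cr}$ for $r\ge n$, and $a_P^{-r}U_Ka_P^r\subset U(Cr)$. For $v\in V^K$ and $j\ge0$ we have
$$e_K\pi(a_P^j)v=e_{U_K}\pi(a_P^j)v=\pi(a_P^j)\,e_{a_P^{-j}U_Ka_P^j}v.$$
So, up to changing $C$, the conclusion of Theorem 4(b) is equivalent to
$$e_{U(Cn)}v=0.\tag{5}$$

### Elements of the Bernstein center

The Bernstein center is the ring of regular functions on the variety of cuspidal pairs [BD]. It acts on every smooth representation, and it acts on $\mathcal H=C_c^\infty(G)$ by bimodule endomorphisms. An element of $\mathcal H$ is determined by its action on irreducible representations.

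Let $E$ be the central idempotent projecting onto the cuspidal part. It is an orthogonal projection for the $L^2$ inner product on $\mathcal H$.

For a standard Levi $M$ and a finite $W_M$-stable set $\Omega\subset X_*(A)$, define $\zeta^M_\Omega$ in the Bernstein center of $M$ by
$$\zeta^M_\Omega(L,\sigma)=\sum_{\mu\in\Omega\cap X_*(A_L)}\omega_\sigma(\varpi^\mu)\qquad(T\subset L\subset M).$$
This function is $W_M$-invariant and regular under unramified twists, so it is well defined. Write $\zeta_\Omega=\zeta_\Omega^G$ and $\|\Omega\|=\max_{\mu\in\Omega}\|\mu\|$.

**Lemma 5.**

1. For $W$-stable $\Omega$, the element $\zeta_\Omega$ induces $\zeta_\Omega^M$ on the normalized Jacquet module $r_P(V)$.
2. The adjoint of $\zeta_\Omega$ on $\mathcal H$ is $\zeta_{-\Omega}$.
3. If $\Omega=W_M\mu$, then $\lambda_M(m)-\mu$ lies in the span of the coroots of $M$ for every $m$ in the support of $\zeta_\Omega^Me_{K_M}$. If $\Omega=\{\mu\}$, then $\zeta^M_\Omega$ is translation by $\varpi^\mu$.

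*Proof.* Part 1 is the compatibility of the center with Jacquet functors [BDK, §2.4].

For part 2, the adjoint of $\zeta$ takes at an irreducible $\pi$ the complex conjugate of the value of $\zeta$ at the Hermitian dual of $\pi$. Passing to the Hermitian dual replaces $\omega_\sigma$ by $\bar\omega_\sigma^{-1}$.

For part 3, put $z=\zeta^M_\Omega e_{K_M}$. For an unramified character $\chi$ and an irreducible representation $\pi$ of $M$, we have $\pi(\chi z)=(\pi\otimes\chi)(z)=\chi(\varpi^\mu)\pi(z)$. Hence every such $\chi$ equals $\chi(\varpi^\mu)$ on the support of $z$. This is the first assertion. If $\Omega=\{\mu\}$, then $\varpi^\mu$ is central in $M$, and $\zeta_\Omega^M$ is the value of the central character at $\varpi^\mu$. ∎

## 3. Proof of Theorem 4

We prove (a) and (b) by induction on $\ell$, together with a third statement.

* **(c)** For every finite $W$-stable $\Omega\subset X_*(A)$, the function $\zeta_\Omega e_{K_n}$ is supported in $\{|g|\le C(n+\|\Omega\|)\}$.

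All three are trivial for $\ell=0$. Assume them for all proper standard Levi subgroups.

### Step 1. Stabilization when $EV=0$

As in [GLMS], we treat induced representations along the Bruhat filtration. We give the details because we need constants depending only on $\ell$. Write $l(w)$ for the length in $W$, and put $N_w=N\cap\dot w^{-1}\bar N\dot w$.

**Lemma 6.** Let $u\in N_w$. If $\dot wuK_n$ meets no cell $ByB$ with $l(y)<l(w)$, then $u\in N(Cn)$.

*Proof.* We use induction on $l(w)\le|\Phi^+|$, the case $w=1$ being trivial. Write $w=w's$ with $s=s_\alpha$ and $l(w')=l(w)-1$. Write $u=\dot s^{-1}u'\dot s\,u_\alpha$ with $u'\in N_{w'}$ and $u_\alpha\in U_\alpha$. We may assume $\dot wu=\dot w'u'\dot su_\alpha$.

If $u_\alpha\notin U_{\alpha,-n}$, then (B2) shows that $\dot wuK_n$ meets $Bw'B$, which is excluded. So $u_\alpha\in N(n)$, and $g=\dot su_\alpha$ satisfies $|g|\le Cn$. By (3) there is $n'\le Cn$ with $\dot w'u'K_{n'}g\subset\dot wuK_n$.

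If $\dot w'u'K_{n'}$ met $ByB$ with $l(y)<l(w')$, then $\dot wuK_n$ would meet $ByB\cup BysB$. This is also excluded. By induction $u'\in N(Cn')$, and (4) gives $u\in N(Cn)$. ∎

**Lemma 7.** Statement (b) holds for all $V$ with $EV=0$.

*Proof.* Consider the natural map $V\to\bigoplus_Q\operatorname{Ind}_Q^G(V_{U_Q})$, where $Q=LU_Q$ runs over proper standard parabolics and induction is unnormalized. By exactness of the Jacquet functors its kernel is cuspidal, hence zero. It therefore suffices to prove (5) for $V=\operatorname{Ind}_Q^G\sigma$, where $\sigma$ is any smooth representation of $L$.

Let $f\in V^{K_n}$ have zero image in $V_U$, so that $e_{U(r)}f=0$ for large $r$.

*Claim.* If $f$ vanishes on all cells $BwB$ of length less than $l$, then $e_{U(Cn)}f$ vanishes on all cells of length at most $l$.

By (3) and (4), the new function is $K_{Cn}$-fixed. It also has zero image in $V_U$. So $|\Phi^+|+1$ applications of the claim prove the lemma.

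The cells are right $U$-stable, so we need only consider $w$ of length $l$. If $w$ is not minimal in $W_Lw$, then $f$ already vanishes on $QwB$. Assume that $w$ is minimal. Then $U_L=L\cap\dot wU\dot w^{-1}$ is the unipotent radical of a standard parabolic of $L$.

Put $U'=U\cap\dot w^{-1}N\dot w$ and $U''=U\cap N_w$. Then $U=U'U''$ and $N_w=U''(N_w\cap M)$. The image of $\dot wU'\dot w^{-1}$ under $Q\to L$ is $U_L$.

Fix $b\in N_w\cap M$ and put $\varphi(u)=f(\dot wub)$ for $u\in U$. We must show that $e_{U(Cn)}f$ vanishes on $\dot wUb$. Note that $\varphi(u'u)=\sigma(\dot wu'\dot w^{-1})\varphi(u)$ for $u'\in U'$.

Let $r_0=Cn$ be given by Lemma 6. If $\varphi(u'')\neq0$ with $u''\in U''$, then $u''b\in N(r_0)$, so both $u''$ and $b$ lie in $N(r_0)$. We may therefore assume that $b\in N(r_0)$ and that $\varphi$ is supported in $U'U''(r_0)$.

For $r\ge r_0$, the element $b$ normalizes $U(r)$. Hence $(e_{U(r)}f)(\dot wub)$ is the average of $\varphi$ over $uU(r)$. This average vanishes unless $u\in U'U(r)$, and on that set it is determined by its value at $u=1$. Since $U(r)=U'(r)U''(r)$, the value at $1$ is a positive multiple of
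$$\sigma\bigl(e_{\dot wU'(r)\dot w^{-1}}\bigr)\xi,\qquad \xi=\int_{U''(r_0)}f(\dot wu''b)\,du''.\tag{6}$$

The vector (6) is zero for large $r$, so $\xi$ has zero image in $\sigma_{U_L}$. By (3) and (4), $\xi$ is fixed by $L\cap K_{Cn}$. By induction, $e_{U_L(r_1)}\xi=0$ with $r_1=Cn$. By (4), the image of $\dot wU'(r)\dot w^{-1}$ in $L$ contains $U_L(r_1)$ once $r\ge Cr_1$. So (6) vanishes for $r\ge Cn$, which proves the claim. ∎

### Step 2. Transfer from a Levi subgroup

We use the standard transfer of Hecke operators supported on positive elements (compare [BK, §6]).

Fix $K=K_n$ and a proper standard parabolic $P=MU$. In the rest of this section, Haar measures give volume one to $K$, $K_M$, $U_K$ and $\bar U_K$. For $m\in M$, put
$$\varepsilon(m)=\min\{\beta(\lambda_M(m)):\beta\text{ a root of }U\}.$$
The minimum of the roots of $U$ is a concave, homogeneous, $W_M$-invariant function on $\mathfrak a$. So (B3) gives $\varepsilon(mm')\ge\varepsilon(m)+\varepsilon(m')$.

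Call $h\in C_c(K_M\backslash M/K_M)$ *$R$-deep* if $\varepsilon\ge R$ on its support. For central $a\in M$, write $ah$ for the translate $m\mapsto h(a^{-1}m)$.

Suppose $\varepsilon(m)\ge0$. Then $\lambda(m)=\lambda_M(m)$, $mU_Km^{-1}\subset U_K$ and $m^{-1}\bar U_Km\subset\bar U_K$. Therefore $KmK=U_K(K_MmK_M)\bar U_K$. Define a linear map $\iota$ on $0$-deep functions by
$$\iota(1_{K_MmK_M})=\delta_P(m)^{1/2}\,1_{KmK}.$$
Haar measure on $UM\bar U$ is $\delta_P(m)^{-1}du\,dm\,d\bar u$. Hence
$$\langle\iota h,\iota h'\rangle=\langle h,h'\rangle,\qquad \pi(\iota h)=e_{U_K}\Bigl(\int_Mh(m)\delta_P(m)^{-1/2}\pi(m)\,dm\Bigr)e_{\bar U_K}.\tag{7}$$
In particular, the projection $j_P:V\to r_P(V)$ satisfies
$$j_P(\pi(\iota h)v)=h\cdot j_P(v)\qquad(v\in V^K).\tag{8}$$

**Lemma 8.** Suppose $V$ satisfies (b) with a constant depending only on $\ell$. Let $\Omega$ be finite and $W$-stable. If $h$ is $C(n+\|\Omega\|)$-deep, with $C$ large enough, then $\zeta_\Omega^Mh$ is $1$-deep, and $\zeta_\Omega\,\iota h$ and $\iota(\zeta^M_\Omega h)$ act identically on $V$.

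*Proof.* Let $W_M\mu$ be an orbit in $\Omega$, and let $m$ lie in the support of $\zeta^M_{W_M\mu}e_{K_M}$. By (c) for $M$, we have $\|\lambda_M(m)\|_M\le C(n+\|\Omega\|)$. By Lemma 5(3), the vector $\lambda_M(m)-\mu$ lies in the span of the coroots of $M$, and on this span $\|\cdot\|\le C\|\cdot\|_M$. Hence $\|\lambda_M(m)\|\le C(n+\|\Omega\|)$.

Since $\zeta_\Omega^Mh=(\zeta_\Omega^Me_{K_M})*h$, applying $\zeta^M_\Omega$ lowers the depth by at most $C(n+\|\Omega\|)$.

By (b), we can choose $a_0=a_P^{Cn}$ such that $e_{U_K}\pi(a_0)$ kills $V^K\cap\ker j_P$. If $h$ is as deep as stated, then $h=a_0h_1$, where both $h_1$ and $\zeta_\Omega^Mh_1$ are $0$-deep. In particular $\zeta^M_\Omega h=a_0\zeta^M_\Omega h_1$ is $1$-deep. By (7),
$$\zeta_\Omega\pi(\iota h)-\pi(\iota(\zeta^M_\Omega h))=\delta_P(a_0)^{-1/2}e_{U_K}\pi(a_0)\bigl[\zeta_\Omega\pi(\iota h_1)-\pi(\iota(\zeta^M_\Omega h_1))\bigr].$$
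By (8) and Lemma 5(1), the operator in brackets takes values in $V^K\cap\ker j_P$. So the right side is zero. ∎

Put $E'=1-E$. By Lemma 7, we may apply Lemma 8 to the left regular representation on $E'\mathcal H$. Evaluating at $E'e_K$ gives
$$E'\zeta_\Omega\,\iota h=E'\iota(\zeta_\Omega^Mh)\qquad\text{if $h$ is }C(n+\|\Omega\|)\text{-deep}.\tag{9}$$

### Step 3. Proof of (a)

The idea is to take an extreme double coset with a nonzero cuspidal part and compute one inner product in two ways.

Let $S=\{\lambda(g):E1_{KgK}\ne0\}$. Since $K$ is normal in $K_0$, the condition on $g$ depends only on $K_0gK_0$. Up to unramified twist, only finitely many irreducible cuspidal representations have $K$-fixed vectors [BD], and their coefficients have compact support modulo the center. So $S$ is finite modulo $\bigcap_{\beta\in\Sigma}\ker\beta$. We may assume that $S$ is nonempty.

We measure $S$ by the polytopes used in Arthur's truncation [Ar]. Let $(\eta_\alpha)_{\alpha\in\Delta}$ be the fundamental weights in the span of $\Sigma$. Put $\rho=\mu_B/2$, so that $\alpha(\rho)=1$ for all $\alpha\in\Delta$. Define
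$$R=\max_{x\in S,\ \alpha\in\Delta}\frac{\eta_\alpha(x)}{\eta_\alpha(\rho)}.$$
For $x\in S$, the vector $R\rho-x$ is a nonnegative combination of simple coroots modulo the center. Evaluating the highest roots gives $\|x\|\le R\|\rho\|$. It therefore suffices to prove that $R\le Cn$.

Choose $t\in T^+$ and $\alpha\in\Delta$ with $E1_{KtK}\ne0$ and $\eta_\alpha(\lambda(t))=R\eta_\alpha(\rho)$. Then $R\rho-\lambda(t)$ involves only simple coroots $\beta^\vee$ with $\beta\ne\alpha$. Since $\alpha(\beta^\vee)\le0$ for these, we get $\alpha(t)\ge R$.

Take $P=P_\alpha=MU$, $a=a_P$, $\Omega=W\mu_\alpha$ and $h=1_{K_MtK_M}$. Then $h$ and $ah$ are $R$-deep, and $\|\Omega\|\le C$. Suppose for contradiction that $R\ge Cn$, with $C$ so large that Lemma 8 and (9) apply to $h$ and $ah$, for both $\Omega$ and $-\Omega$.

The function $\deg m=\eta_\alpha(\lambda_M(m))$ is a homomorphism $M\to\mathbb R$, and $\deg a>0$. By the definition of $R$,
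$$E\,\iota h'=0\quad\text{if $h'$ is $0$-deep and supported in degrees}>\deg t.\tag{10}$$
In particular $E\,\iota(ah)=0$.

For a $W$-invariant inner product, $\eta_\alpha$ is a positive multiple of $(\mu_\alpha,\cdot)$. So $\mu_\alpha$ is the unique point of $\Omega$ at which $\eta_\alpha$ is maximal. Splitting $\Omega$ into $W_M$-orbits and using Lemma 5(3), we obtain
$$\zeta^M_\Omega h=ah+h_-,\qquad \zeta^M_{-\Omega}(ah)=h+h_+ .$$
Here $h_-$ is supported in degrees $<\deg(at)$, and $h_+$ is supported in degrees $>\deg t$. Both are $0$-deep.

By (9), (10) and (7),
$$\langle E'\zeta_\Omega\,\iota h,\ \iota(ah)\rangle=\langle\iota(ah+h_-),\ E'\iota(ah)\rangle=\langle ah+h_-,\ ah\rangle=\|\iota h\|_2^2 .$$
Using Lemma 5(2) first, and then the same three facts,
$$\langle E'\zeta_\Omega\,\iota h,\ \iota(ah)\rangle=\langle\iota h,\ E'\iota(h+h_+)\rangle=\|E'\iota h\|_2^2+\langle h,h_+\rangle=\|E'\iota h\|_2^2 .$$
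Since $E'$ is an orthogonal projection, it follows that $E\,\iota h=0$. This contradicts $E1_{KtK}\neq0$. Hence $R\le Cn$, and (a) follows.

### Step 4. Proof of (b) and (c)

For proper $P$ we have $|a_P^j|\ge2j$, so (a) gives (b) for $EV$. Lemma 7 gives it for $E'V$. The case $P=G$ is trivial. Thus (b) holds for all $V$, and Lemma 8 now applies to $V=\mathcal H$.

Let $z=\zeta_\Omega e_K$. This function is $K$-bi-invariant and invariant under conjugation by $K_0$. Let $t\in T^+$ satisfy $|t|\ge C(n+\|\Omega\|)$ with $C$ large. Choose a simple root $\alpha$ maximizing $\alpha(t)$. Then $1_{K_MtK_M}$ is deep enough for Lemma 8 with $P=P_\alpha$.

It follows that $z*1_{KtK}=\zeta_\Omega1_{KtK}$ is the transfer of a $1$-deep function, so it vanishes on $K_0$. Its value at $y\in K_0$ is $\operatorname{vol}(KtK)\,z(yt^{-1})$. Hence $z$ vanishes on $K_0t^{-1}$, and by conjugation invariance on $K_0t^{-1}K_0$. This proves (c) and completes the induction. ∎

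## 4. Proofs of Theorems 1 and 2

Let $(\pi,V)$ be any subquotient of a representation induced from an irreducible cuspidal $\sigma$, so that $D_\pi$ is defined. Let $K=K_n$. Regard $X,Y\in\operatorname{End}(V^K)$ as operators on $V$ by means of $e_K$. Put
$$S(k;X,Y)=\int_{G_k^{ad}}\operatorname{tr}\bigl(X\pi(g)Y\pi(g)^{-1}\bigr)dg,\qquad Z(u;X,Y)=(1-u)\sum_{k\ge0}S(k;X,Y)u^k .$$
For $X=\langle\cdot,w\rangle v$ and $Y=\pi(f)$, we have
$$S(k;X,Y)=\langle\mathcal A_k(m_{v,w}),f\rangle,\qquad \operatorname{tr}X\operatorname{tr}Y=\langle v,w\rangle\operatorname{tr}\pi(f).$$
If $\pi$ is irreducible, every $Y$ has the form $\pi(f)$. In that case (1) and (2) are equivalent to the corresponding statements for all $X,Y$.

**Proposition 9.** The series $D_\pi(u)Z(u;X,Y)$ is a polynomial of degree at most $\deg D_\pi+\mathfrak NCn$.

*Proof.* Write $[g]$ for the operator $e_K\pi(g)$ on $V^K$. By (B1), we have $[tt']=[t][t']$ and $[(tt')^{-1}]=[t'^{-1}][t^{-1}]$ for $t,t'\in T^+$.

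Let $X^\natural,Y^\natural$ be the averages of $X,Y$ under conjugation by $K_0$. The double coset of $t\in T^+$ in $G^{ad}$, of volume $\operatorname{vol}(t)$, contributes
$$\operatorname{vol}(t)\operatorname{tr}\bigl(X^\natural[t]Y^\natural[t^{-1}]\bigr)\,u^{\Theta(t)}$$
to $Z$.

By Macdonald's volume formula [Ma, §3.2], the product $\operatorname{vol}(t)\delta_B(t)$ depends only on $J(t)=\{\alpha\in\Delta:\alpha(t)>0\}$. Indeed, $K_0tK_0/K_0$ is the union of the Iwahori orbits of the $W$-conjugates of $t$. Each orbit has size $\delta_B(t)^{-1}$ times a factor depending only on the signs of the roots on that conjugate.

Put $a_\alpha=\varpi^{\mu_\alpha}$. For $J\subset\Delta$, let $\mathcal Y_J\subset T^+$ represent the finitely many double cosets in $G^{ad}$ with $J(y)=J$ and $\alpha(y)\le\alpha(a_\alpha)$ for all $\alpha\in\Delta$. Every double coset with $J(t)=J$ has a unique representative $y\prod_{\alpha\in J}a_\alpha^{k_\alpha}$, with $y\in\mathcal Y_J$ and $k_\alpha\ge0$.

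Define commuting operators on $\operatorname{End}(V^K)$ by
$$\mathcal T_\alpha Y=L_\alpha YR_\alpha,\qquad L_\alpha=\delta_B(a_\alpha)^{-1/2}[a_\alpha],\qquad R_\alpha=\delta_B(a_\alpha)^{-1/2}[a_\alpha^{-1}].$$
Summing geometric series gives
$$Z=\sum_{J\subset\Delta}\sum_{y\in\mathcal Y_J}\operatorname{vol}(y)\,u^{\Theta(y)}\operatorname{tr}\Bigl(X^\natural[y]\Bigl(\prod_{\alpha\in J}(1-u^{\theta_\alpha}\mathcal T_\alpha)^{-1}Y^\natural\Bigr)[y^{-1}]\Bigr).\tag{11}$$

By the geometric lemma [BZ, 2.12], each of $r_{P_\alpha}(V)$ and $r_{\bar P_\alpha}(V)$ has a filtration with subquotients indexed by $\mu\in\Omega_\alpha$, some possibly zero. The element $a_\alpha$ acts on the subquotient indexed by $\mu$ by the scalar $\omega_\sigma(\varpi^\mu)$. Apply (8) and Theorem 4(b), for $B$ and for $\bar B$. With $j=Cn$, we get
$$L_\alpha^j\prod_{\mu\in\Omega_\alpha}\bigl(L_\alpha-\omega_\sigma(\varpi^\mu)\bigr)=0,\qquad R_\alpha^j\prod_{\mu\in\Omega_\alpha}\bigl(R_\alpha-\omega_\sigma(\varpi^{-\mu})\bigr)=0 .$$

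Decompose $V^K$ into its nilpotent and invertible parts for each of these two operators, and filter the invertible parts by the displayed linear factors. Taking tensor products gives
$$\mathcal T_\alpha^{\,j}\prod_{\mu,\mu'\in\Omega_\alpha}\bigl(\mathcal T_\alpha-\omega_\sigma(\varpi^{\mu-\mu'})\bigr)=0.$$
So $(1-z\mathcal T_\alpha)^{-1}$ is rational with denominator $\prod_{\mu,\mu'}(1-\omega_\sigma(\varpi^{\mu-\mu'})z)$, and it is $O(|z|^{j-1})$ at infinity.

Finally, $\Theta(y)\le\sum_{\alpha\in J}\theta_\alpha$ for $y\in\mathcal Y_J$. By (11), $D_\pi Z$ is a polynomial and $Z=O(|u|^{j\theta})$ at infinity, where $\theta=\sum_{\alpha\in\Delta}\theta_\alpha\le\mathfrak NC$. ∎

**Proof of Theorem 1.** We have $\deg D_\pi\le|W|^2\theta\le\mathfrak NC$. With the $\alpha_i$ of part 1, the sum $\sum_i\alpha_iS(k+i;X,Y)$ is the coefficient of $u^{k+r}$ in $D_\pi Z$. By Proposition 9, it vanishes for $k\ge cn$, where $c=\mathfrak NC$. This proves part 1. The argument applies to every $\pi$ covered by Proposition 9.

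For part 2, write
$$(1-u)D_\pi(u)=(1-u)^eD^0(u),\qquad D^0(u)=\sum_{i=0}^sb_iu^i,\qquad D^0(1)\ne0,\tag{12}$$
where $s=\deg D^0$. Put $p(k;X,Y)=\sum_ib_iS(k+s-i;X,Y)$, and let $\nabla$ be the forward difference in $k$. Part 1 says that $\nabla^ep=0$ for $k>cn$. So in this range $p$ agrees with a polynomial of degree less than $e$.

By (2), $k^{-d}p(k;X,Y)$ tends to $D^0(1)\kappa\operatorname{tr}X\operatorname{tr}Y$. Hence $d<e$, the polynomial has degree at most $d$, and
$$\nabla^dp(k;X,Y)=d!\,D^0(1)\,\kappa\,\operatorname{tr}X\operatorname{tr}Y\qquad(k>cn).\tag{13}$$
Replace $k$ by $k+1$ and divide by the nonzero constant. This gives (1) with $r=s+d+1\le c$. ∎

**Proof of Theorem 2.** Realize all $\pi_\chi$ on one space $V$ by restricting functions to $K_0$. For fixed $k$ and $X,Y\in\operatorname{End}(V^{K_n})$, the number $S_\chi(k;X,Y)$ is a regular function of $\chi$. The coefficients of $D_{\pi_\chi}$ are also regular in $\chi$.

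Make the factorization (12) in $\mathbb C[\mathcal X][u]$, so that $D^0_\chi(1)$ is not identically zero. Define $p_\chi$ as above.

Let $\mathcal X_0$ be the set of unitary $\chi$ for which $\pi_\chi$ is irreducible and $D_\chi^0(1)\ne0$. The unitary characters are Zariski dense in $\mathcal X$, and $\pi_\chi$ is irreducible on a nonempty Zariski-open set [Re, VI.8.5]. So $\mathcal X_0$ is Zariski dense.

For $\chi\in\mathcal X_0$, the representation $\pi_\chi$ is tempered, so (13) holds with some $d(\chi)<e$ and $\kappa(\chi)>0$. Since $\mathcal X$ is irreducible, $d(\chi)$ takes a single value $d$ on some Zariski-dense subset $\mathcal X_1\subset\mathcal X_0$.

Fix a level $n_0$, an operator $X_0\in\operatorname{End}(V^{K_{n_0}})$ of trace one, and $k_0>cn_0$. Define
$$\gamma(\chi)=\nabla^dp_\chi(k_0;X_0,X_0).$$
This function is regular on $\mathcal X$. By (13), it is nonzero on $\mathcal X_1$.

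Now fix any $n$, any $X,Y\in\operatorname{End}(V^{K_n})$, and any $k>cn$. Because $c$ does not depend on $\chi$, (13) gives
$$\nabla^dp_\chi(k;X,Y)=\gamma(\chi)\operatorname{tr}X\operatorname{tr}Y$$
simultaneously for all $\chi\in\mathcal X_1$. Both sides are regular in $\chi$, so the identity holds on all of $\mathcal X$. For a given $\chi$, take $X=\langle\cdot,w\rangle v$ and $Y=\pi_\chi(f)$, and replace $k$ by $k+1$. ∎

## 5. Proof of Theorem 3

Let $G=\mathrm{GL}_4(F)$ and $K_0=\mathrm{GL}_4(\mathcal O)$, and let $q$ be the size of the residue field. We take $\mathfrak N=1$. Another choice replaces $u$ by $u^{\mathfrak N}$ in $Z$, which does not change pole orders at $u=1$.

For dominant $\lambda\in\mathbb Z^4$, put $x_i=\lambda_i-\lambda_{i+1}$. The double cosets in $G^{ad}$ are indexed by $(x_1,x_2,x_3)\in\mathbb Z_{\ge0}^3$, and
$$\Theta(\lambda)=\sum_{i<j}|\lambda_i-\lambda_j|=3x_1+4x_2+3x_3 .$$
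We use the middle expression for non-dominant $\lambda$ as well.

### The representation

Let $I\subset G^{ad}$ be the standard Iwahori subgroup. Rescale Haar measure so that $I$ has volume one; this does not affect the assertion. For $w$ in the extended affine Weyl group, put $t_w=q^{-l(w)/2}1_{IwI}$.

By [IM], the Iwahori–Hecke algebra is generated by $t_{s_0},\dots,t_{s_3}$ and an element $t_\omega$ of order four that permutes them cyclically by conjugation. The other relations are the braid relations and $(t_s-q^{1/2})(t_s+q^{-1/2})=0$.

Put $\delta=q^{1/2}+q^{-1/2}$. Let $\Pi,\Pi'$ be the orthogonal projections onto two lines in $\mathbb R^2$ whose angle has cosine $1/\delta$. Set
$$a=\delta\Pi-q^{-1/2},\qquad b=\delta\Pi'-q^{-1/2}.$$
These symmetric matrices have eigenvalues $q^{1/2}$ and $-q^{-1/2}$, and they have no common eigenvector. The identities $\delta^2\Pi\Pi'\Pi=\Pi$ and $\delta^2\Pi'\Pi\Pi'=\Pi'$ give $aba=bab$.

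Conjugation by the symmetric matrix $aba$ exchanges $a$ and $b$. So $(aba)^2$ is a positive scalar of determinant one, and hence $(aba)^2=1$. Therefore
$$t_{s_1},t_{s_3}\mapsto a,\qquad t_{s_0},t_{s_2}\mapsto b,\qquad t_\omega\mapsto aba$$
defines a simple module $\mathbb C^2$.

Let $\pi$ be the irreducible representation of $G^{ad}$, and hence of $G$, with this module as its $I$-fixed vectors. We identify $t_w$ with its matrix. Then $t_{w^{-1}}=t_w^{\mathsf T}$. For the longest element $w_0=s_1s_2s_1s_3s_2s_1$ of $W$, we have $t_{w_0}=(aba)^2=1$.

### The integrals over double cosets

Let $X=\pi(e_I)$, which has trace $2$. The integral of $\operatorname{tr}(X\pi(g)X\pi(g)^{-1})$ over $IwI$ is $\operatorname{tr}(t_wt_w^{\mathsf T})$. Hence
$$Z(u;X,X)=\sum_\lambda s(\lambda)u^{\Theta(\lambda)},\qquad s(\lambda)=\sum_{w\in W\lambda W}\operatorname{tr}(t_wt_w^{\mathsf T}).$$

Let $\tau_\lambda$ be the translation in $W\lambda W$ that is shortest in its coset $W\tau_\lambda$. The map $\lambda\mapsto t_{\tau_\lambda}$ is multiplicative. Let $W_J$ be the centralizer of $\tau_\lambda$ in $W$, with longest element $w_J$. Let $y$ be the shortest element of $W\lambda W$. The length formula of [IM] gives $\tau_\lambda=y\cdot(w_0w_J)$, with lengths adding. Since $t_{w_0}=1$, we obtain $t_y=t_{\tau_\lambda}t_{w_J}$.

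For the $i$-th fundamental coweight, $y=\omega^{\pm i}$. If $i=1$ or $3$, then $t_y=t_{w_J}=aba$. If $i=2$, then $t_y=1$ and $t_{w_J}=a^2$. Thus, for all dominant $\lambda$,
$$t_{\tau_\lambda}=a^{-2x_2},\qquad H:=t_yt_y^{\mathsf T}=a^{-2x_2}\,t_{w_J}^2\,a^{-2x_2}.$$

The matrix $H$ commutes with $t_z$ for $z\in W_J$. If $x_2=0$, this is the centrality of $t_{w_J}^2$ in the Hecke algebra of $W_J$. If $x_2>0$, then $J\subset\{s_1,s_3\}$, and all these matrices are functions of $a$.

The Casimir element $\Gamma_J=\sum_{z\in W_J}t_zt_z^{\mathsf T}$ is positive definite and also commutes with these $t_z$. For the full group $W$ it is a scalar $\Gamma>0$, by Schur's lemma.

Each element of $W\lambda W$ is uniquely $w_1yw_2$, with $w_1$ minimal in $w_1W_J$ and $w_2\in W$, and the lengths add. Sum first over $w_2$. Then substitute $H=\sum_{z\in W_J}t_zH\Gamma_J^{-1}t_z^{\mathsf T}$. This gives
$$s(\lambda)=\Gamma\sum_{w\in W}\operatorname{tr}\bigl(t_wH\Gamma_J^{-1}t_w^{\mathsf T}\bigr)=\Gamma^2\operatorname{tr}(H\Gamma_J^{-1}).$$

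Call a set of dominant $\lambda$ on which the vanishing pattern of $(x_1,x_2,x_3)$ is fixed a *face*. We have shown the following.

* On a face with $x_2=0$, the function $s$ is constant.
* On a face with $x_2>0$, it is a fixed linear combination of $q^{2x_2}$ and $q^{-2x_2}$.
* Suppose $x_1,x_3>0$. For $x_2>0$, we have $s=\Gamma^2(q^{2x_2}+q^{-2x_2})$. For $x_2=0$, we have $s=\Gamma^2\operatorname{tr}\bigl(b^2(1+b^2)^{-1}\bigr)=\Gamma^2$.

Each face with $x_1x_3=0$ therefore contributes at most a simple pole at $u=1$ to $Z(u;X,X)$. The two faces with $x_1,x_3>0$ together contribute
$$\Gamma^2\Bigl(\frac{u^3}{1-u^3}\Bigr)^2\mathcal R(u^4),\qquad \mathcal R(z)=1+\sum_{x\ge1}(q^{2x}+q^{-2x})z^x=\frac{1-z^2}{(1-q^2z)(1-q^{-2}z)}.$$
Since $\mathcal R(1)=0$,
$$Z(u;X,X)\text{ has at most a simple pole at }u=1.\tag{14}$$

### A traceless operator with a simple pole

Let $X'$ be the average of $\pi(h)^{-1}X\pi(h)$ over $h\in K_0\operatorname{diag}(\varpi,1,1,1)K_0$. Put $Y=X'-X$. This operator has finite level and trace zero.

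As $h$ varies, $gh\mathcal O^4$ is uniformly distributed among the sublattices of index $q$ in $g\mathcal O^4$. Take $g=\varpi^\lambda$. Such a sublattice is the kernel of a nonzero linear form modulo $\varpi$. If the first nonzero coordinate of the form is the $i$-th, the sublattice has type $\lambda+e_i$ up to permutation. This happens with probability $p_i=q^{4-i}/(1+q+q^2+q^3)$.

The substitution $g\mapsto gh$ therefore gives
$$Z(u;X,Y)=\sum_\lambda s(\lambda)u^{\Theta(\lambda)}\psi_\lambda(u),\qquad\psi_\lambda(u)=\sum_{i=1}^4p_iu^{\Theta(\lambda+e_i)-\Theta(\lambda)}-1 .$$
The function $\psi_\lambda$ depends only on the face of $\lambda$, and $\psi_\lambda(1)=0$. So the faces with $x_1x_3=0$ now contribute no pole at $u=1$.

Suppose $x_1,x_3>0$. The four exponents in $\psi_\lambda$ are $(3,1,-1,-3)$ if $x_2>0$, and $(3,1,1,-3)$ if $x_2=0$. Write $\psi$ for $\psi_\lambda$ in the first case. These two faces contribute
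$$\Gamma^2\Bigl(\frac{u^3}{1-u^3}\Bigr)^2\Bigl(\psi(u)\mathcal R(u^4)+p_3(u-u^{-1})\Bigr).$$
In the last factor, the first term vanishes at $u=1$ to order at least two, and the second to order exactly one. Hence
$$Z(u;X,Y)\text{ has a pole of order exactly one at }u=1.\tag{15}$$

### Conclusion

For large $k$, the sequences $S(k;X,X)$ and $S(k;X,Y)$ are uniquely sums of terms $P_\xi(k)\xi^k$, with polynomials $P_\xi$. By (14) and (15), the polynomial $P_1$ has degree at most one for the first sequence, and exactly one for the second. Shifts in $k$ preserve this decomposition.

Suppose (1) held for all triples and all large $k$. Since $\operatorname{tr}Y=0$, the operator $P(k)\mapsto\sum_i\alpha_iP(k+i)$ would kill a polynomial of degree exactly one. Then $\sum\alpha_i=\sum i\alpha_i=0$, so it would kill every polynomial of degree at most one. But (1) requires it to send the polynomial part of $S(k;X,X)$ to $(\operatorname{tr}X)^2=4$. This is a contradiction. ∎
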